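\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\SVect}{\mathbf{SVect}}
\newcommand{\TwoVect}{\mathbf{2Vect}}
\newcommand{\TwoSVect}{\mathbf{2SVect}}
\newcommand{\Bun}{\mathbf{Bun}}
\newcommand{\TFT}{\mathbf{TFT}}
\newcommand{\Wil}{\mathbf{Wil}}
\newcommand{\Rib}{\mathbf{Rib}}
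\newcommand{\val}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\colim}{colim}

\title{Wilson Lines and the Inverse of the Orbifold Construction\\
for Extended Topological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a finite group $G$ and every dimension $n\ge 3$ we prove that orbifoldization is an
equivalence between extended $G$-equivariant topological field theories and extended
topological field theories equipped with a twist-preserving braided functor from $\Rep G$ to
their value on the $(n-2)$-sphere. This holds for all Cauchy complete linear coefficients, and
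also for twisted spin structures in place of $G$-bundles. In dimension three it follows that the
commuting square by which Schweigert and Woike compare geometric and algebraic orbifoldization
is a homotopy pullback. In dimension at least four we determine all ways of writing a theory
with simple unit as an orbifold. With super coefficients, every such theory is in a unique way
the orbifold of a theory without non-trivial lines.
\end{abstract}

\tableofcontents

\section{Introduction and summary}
An extended $G$-equivariant topological field theory, for a finite group $G$, is a symmetric
monoidal functor on the bicategory of oriented manifolds of dimensions $n-2$, $n-1$ and $n$
equipped with $G$-bundles. Schweigert and Woike \cite{SW} associate to such a theory $Z$, with
values in 2-vector spaces, an ordinary extended theory $Z/G$, its \emph{orbifold}. Their main
result \cite[Theorem~4.17]{SW} concerns $n=3$: The value of $Z$ on the circle is a $G$-ribbon
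category $\cat{C}^Z$, and the value of $Z/G$ on the circle is the ribbon category $\cat{C}^Z/G$
of its homotopy fixed points.

The algebraic operation $\cat{C}\mapsto\cat{C}/G$ can be undone if one remembers the braided
functor $\Rep G\to\cat{C}/G$, see \cite{Kir,Mue,DGNO}. The purpose of this article is to prove
that the same holds for the field-theoretic operation, and not only in dimension three.

Such a statement is expected in physics, where $\Rep G$ labels the Wilson lines and is known as
the dual symmetry, see \cite{BT,FMT}. Mathematical versions exist for theories with additional
input. The generalized orbifolds of \cite{CR,CRS} start from a theory which is already defined on
bordisms with defects, and so does the construction of three-dimensional spin theories in
\cite{GR}. The removal of lines in \cite{LKW,JF} applies to topological orders described by
higher fusion categories. For extended theories in the above sense there is a classification in
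the non-equivariant three-dimensional case \cite{BDSV,Lim}. We are not aware of an earlier
description of the fibers of the orbifold functor in general dimension.

For an extended theory $Y$ with values in a linear symmetric monoidal bicategory $\cat{S}$, the
\emph{category of lines} $\cat{L}_Y=\Hom_\cat{S}(\one,Y(\sphere^{n-2}))$ has a braiding and a
twist $\theta$. We fix a central element $t\in G$ with $t^2=1$ and call a linear braided monoidal
functor $F:\Rep G\to\cat{L}_Y$ a \emph{Wilson structure} if $\theta_{F(V)}$ is the image of the
action of $t$ on $V$. On the geometric side, $t$ specifies bordisms with a
$\operatorname{Spin}(n)\times_{\mathbb{Z}_2}G$-structure, and we call theories on these bordisms
\emph{$(G,t)$-equivariant}. The case $t=1$, $\cat{S}=\TwoVect$ is the setting of \cite{SW}.

\medskip\noindent\textbf{Theorem~\ref{thmmain}.} \emph{Let $n\ge 3$ and let $\cat{S}$ be Cauchy
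complete. The orbifold of a $(G,t)$-equivariant theory $Z$ has a canonical Wilson structure
$F_Z$, and $Z\mapsto(Z/G,F_Z)$ is an equivalence of 2-groupoids}
\[
\left\{\begin{array}{c}\text{extended $(G,t)$-equivariant}\\ \text{topological field theories}
\end{array}\right\}\ \xrightarrow{\ \simeq\ }\
\left\{\begin{array}{c}\text{extended topological field theories}\\ \text{with a Wilson structure}
\end{array}\right\}.
\]

Thus a datum attached to a single sphere recovers the equivariant theory on all manifolds and all
bundles. The proof needs neither a classification of field theories nor the cobordism hypothesis.
It has two steps:
\begin{enumerate}[label=(\arabic*)]
\item In Section~\ref{secorb} we decorate manifolds with linear data over their groupoids of
bundles. This gives a linear bicategory $\cat{U}$ whose representations are exactly the
equivariant theories. Orbifoldization is restriction to trivial decorations.
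\item In Section~\ref{secnet} we freely adjoin a Wilson structure to the bordism bicategory and
prove that the result has the same Cauchy completion as $\cat{U}$. The essential point is that
the value of a network of Wilson lines depends only on its holonomy function.
\end{enumerate}
The first step uses the completions of \cite{GJF,Dec}. The second adapts the description of
functions of connections by spin networks \cite{Bae,Sik}, and the idea of reading string diagrams
inside bordisms from \cite{BDSV}.

For $n=3$ we obtain the following strengthening of \cite[Theorem~4.17]{SW}, which asserts the
commutativity of the square below.

\medskip\noindent\textbf{Theorem~\ref{thmsquare}.} \emph{The square}
\begin{equation}\label{eqsquare}
\begin{tikzcd}[column sep=7em]
\substack{\text{3-2-1-dimensional $G$-equivariant}\\ \text{topological field theories}}
\arrow[r,"Z\mapsto\cat{C}^Z"]\arrow[d,"Z\mapsto Z/G"'] &
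\substack{\text{finitely semisimple}\\ \text{$G$-ribbon categories}}
\arrow[d,"\cat{C}\mapsto\cat{C}/G"]\\
\substack{\text{3-2-1-dimensional}\\ \text{topological field theories}}
\arrow[r,"Y\mapsto Y(\sphere^1)"'] &
\substack{\text{finitely semisimple}\\ \text{ribbon categories}}
\end{tikzcd}
\end{equation}
\emph{is a homotopy pullback of 2-groupoids.}

\medskip
For $n\ge4$ we consider theories $Y$ with values in ordinary or super 2-vector spaces for which
$\cat{L}_Y$ has a simple unit. Theorem~\ref{thmgalois} makes two statements about them:
\begin{itemize}
\item There is a universal presentation $Y\simeq\widetilde{Y}/K$ as an orbifold. Every other one
is the pushforward of $\widetilde Y$ along a group morphism $K\to G$, unique up to conjugation.
\item With super coefficients, $\widetilde Y$ has no non-trivial lines, and this property
characterizes it. This is an analogue of the Doplicher-Roberts theorem \cite{DR}.
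\end{itemize}
We treat neither dimension two, where $\cat{L}_Y$ has no braiding, nor targets with higher
homotopy groups.

\paragraph*{Conventions.}
We work over $\C$ and fix $n\ge3$. Manifolds are smooth, compact and oriented, and collars are
suppressed. We write $\Cob$ for $\Cob(n,n-1,n-2)$. The categories $\Vect$, $\SVect$ and $\Rep G$
consist of finite-dimensional objects. Weak 2-functors are called functors, and the coherence
cells of symmetric monoidal bicategories are omitted from the notation, as permitted by
\cite{GO,SP}.

\section{Equivariant topological field theories and their lines}
In this section we define the two sides of the equivalence and record a lemma on coefficients.

\subsection{Bordisms with twisted bundles}
Let $G$ be a finite group and $t\in G$ a central element with $t^2=1$. For a manifold $X$ of
dimension $n-j$, where $j=0,1,2$, let $\Fr X$ be the bundle of oriented frames of
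$TX\oplus\mathbb{R}^j$. Collars identify its restriction to a face with the frame bundle of that
face. The fiber $\operatorname{GL}^+(n)$ has fundamental group $\mathbb{Z}_2$, whose generator we
call $\tau$.

\begin{definition}[Twisted bundles]
A \emph{$(G,t)$-bundle}, or simply \emph{bundle}, on $X$ is a principal $G$-bundle over $\Fr X$
with holonomy $t$ along $\tau$ in every fiber. We denote the groupoid of bundles by $\Bun(X)$.
The symmetric monoidal bicategory $(G,t)\text{-}\Cob$ has
\begin{itemize}
\item[(0)] as objects the objects $S$ of $\Cob$ with a bundle $P$;
\item[(1)] as 1-morphisms $(S_0,P_0)\to(S_1,P_1)$ the bordisms $\Sigma:S_0\to S_1$ with a bundle
$Q$ and identifications $Q|_{S_i}\cong P_i$;
\item[(2)] as 2-morphisms $(\Sigma_a,Q_a)\Rightarrow(\Sigma_b,Q_b)$ the bordisms
$M:\Sigma_a\Rightarrow\Sigma_b$ with a bundle $R$ and an identification
$R|_{\partial M}\cong Q_\partial$, up to diffeomorphism and bundle isomorphism relative to
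$\partial M$. Here $Q_\partial$ is glued from $Q_a$, $Q_b$ and the $P_i\times[0,1]$.
\end{itemize}
A \emph{$(G,t)$-equivariant theory} is a symmetric monoidal functor
$(G,t)\text{-}\Cob\to\cat{S}$. With monoidal equivalences and invertible modifications these
form a 2-groupoid $\TFT_{G,t}(\cat{S})$. For $G=1$ we write $\TFT(\cat{S})$.
\end{definition}

The groupoids $\Bun(X)$ are essentially finite, and bundles and their isomorphisms glue. For $t=1$
a bundle is the same as a principal $G$-bundle over $X$ itself. By
\cite[Remarks~2.4 and Lemma~2.8]{SW} we then recover the homotopy invariant theories with target
$BG$.

\subsection{Cauchy complete coefficients}
A bicategory is \emph{linear} if its sets of 2-morphisms are vector spaces and all compositions,
including the monoidal product $\boxtimes$ if there is one, are bilinear. It is \emph{Cauchy
complete} if its morphism categories are additive and idempotent complete, it has finite direct
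sums of objects, and all condensation monads split \cite[Section~1]{Dec}. Examples are $\TwoVect$
and the bicategory $\TwoSVect$ of finitely semisimple $\SVect$-module categories
\cite[Section~2.1]{Dec}.

\begin{definition}
A linear functor $i:\cat{A}\to\cat{B}$ of linear bicategories is a \emph{Morita equivalence} if
\begin{enumerate}[label=(M\arabic*),leftmargin=3.5em]
\item it is bijective on each space of 2-morphisms;
\item every 1-morphism $i(a)\to i(a')$ is a retract of a finite formal direct sum of 1-morphisms
in the image of $i$;
\item for every object $b$, the 1-morphism $\id_b$ is a retract of a finite formal direct sum of
composites $b\to i(a)\to b$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemmorita}
Let $\cat{S}$ be Cauchy complete. Restriction along a Morita equivalence $i:\cat{A}\to\cat{B}$ is
an equivalence between the bicategories of linear functors to $\cat{S}$. If $i$ and $\cat{S}$ are
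symmetric monoidal, the same holds for linear symmetric monoidal functors.
\end{lemma}

\begin{proof}
Completing the morphism categories under sums and retracts does not change the functors to
$\cat{S}$. After doing so, $i$ is an equivalence on morphism categories by (M1) and (M2). Next we
pass to the Cauchy completions, which are built from matrices, condensation monads and bimodules.
By their universal property \cite[Section~1.2]{Dec}, this does not change the bicategories of
linear functors to $\cat{S}$ either. The completed functor is still an equivalence on morphism
categories. Its essential image is closed under direct sums and condensates, and (M3) says that
every object of $\cat{B}$ is a condensate of a direct sum of objects $i(a)$. So the completed
functor is an equivalence, which proves the first claim.

Conditions (M1)--(M3) pass to the tensor powers $\cat{A}^{\otimes k}\to\cat{B}^{\otimes k}$. A
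symmetric monoidal structure on a functor or a transformation consists of cells in the
bicategories of linear functors $\cat{B}^{\otimes k}\to\cat{S}$, for various $k$, subject to
equations in these bicategories. Being monoidal for a modification is a set of such equations.
Hence the second claim follows from the first, applied to all $k$.
\end{proof}

\subsection{The category of lines and Wilson structures}\label{seclines}
Let $D\subset\mathbb{R}^{n-1}$ be the unit disk, seen as a 1-morphism
$\emptyset\to\sphere:=\sphere^{n-2}$. By \emph{standard subdisks} we mean small disjoint disks
in a row along the first axis of $D$, embedded by translations and dilations.

A \emph{marking} of a 1-morphism $\Sigma:S_0\to S_1$ consists of $k\ge0$ disjoint
orientation-preserving embeddings of $D$ into its interior. Removing the open disks gives a
1-morphism $\Sigma^\circ:S_0\sqcup\sphere^{\sqcup k}\to S_1$. A \emph{tangle} between marked
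bordisms $\Sigma$ and $\Sigma'$ is a bordism $M:\Sigma\Rightarrow\Sigma'$ together with disjoint
orientation-preserving embeddings $D\times[0,1]\to M$, the \emph{tubes}. They meet $\partial M$
only in their ends, are products near the ends, and join the marked disks of $\Sigma$ bijectively
to those of $\Sigma'$. Removing the open tubes gives a 2-morphism
$\Sigma^\circ\Rightarrow\Sigma'^\circ$.

Let $Y:\Cob\to\cat{S}$ be a theory and $\cat{L}_Y:=\Hom_\cat{S}(\one,Y(\sphere))$. For labels
$X_1,\dots,X_k\in\cat{L}_Y$ we set
\[
\val{\Sigma;X_1,\dots,X_k}:=Y(\Sigma^\circ)\circ(\id\boxtimes X_1\boxtimes\dots\boxtimes X_k)
\ :\ Y(S_0)\longrightarrow Y(S_1)\ .
\]
A tangle with labelled tubes yields a 2-morphism between such 1-morphisms, its \emph{value}. In
particular $\cat{L}_Y$ is monoidal, with $X\otimes X':=\val{D;X,X'}$ for two standard subdisks
and with unit $I:=Y(D)$. The constraints, a braiding $c$ and a twist $\theta$ are the values of
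the tangles in $D\times[0,1]$ traced out by the usual motions of subdisks in the first two
coordinates. For $n=3$ this is the structure considered in \cite{BDSV,SW}. Values of tangles have
the following properties:
\begin{enumerate}[label=(T\arabic*),leftmargin=3.5em]
\item They are invariant under diffeomorphisms relative to the boundary and compatible with both
compositions and with disjoint union, because $Y$ is a symmetric monoidal functor.
\item They are natural in the labels, by the interchange law.
\item A tube labelled $X\otimes X'$ can be replaced by two parallel tubes labelled $X$ and $X'$,
and a tube labelled $I$ can be erased. This follows from (T1) and the definitions of $\otimes$
and $I$.
\end{enumerate}

\begin{definition}[Wilson structure]
Let $\cat{S}$ be linear. A \emph{Wilson structure} of type $(G,t)$ on $Y$ is a linear braided
monoidal functor $F:\Rep G\to\cat{L}_Y$ such that $\theta_{F(V)}=F(t_V)$ for all $V$, where $t_V$
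is the action of $t$. We denote by $\Wil_{G,t}(\cat{S})$ the 2-groupoid of pairs $(Y,F)$. Its
1-morphisms are equivalences $\eta:Y\to Y'$ with a monoidal isomorphism
$\eta_\sphere\circ F\cong F'$, and its 2-morphisms are the compatible invertible modifications.
\end{definition}

We do not require $F$ to be fully faithful or $I$ to be simple.

\section{The orbifold construction via decorated bordisms}\label{secorb}
We now extend equivariant theories to a larger bicategory which also contains $\Cob$. This defines
the orbifold for all $t$ and all Cauchy complete $\cat{S}$.

\subsection{Decorated bordisms}
A \emph{2-vector bundle} over a groupoid is a functor to $\TwoVect$, and an \emph{intertwiner} is
a pseudonatural transformation \cite{SWpar}. We write $1$ for the constant bundle $\Vect$.

\begin{definition}[Decorated bordisms]
The linear symmetric monoidal bicategory $\cat{U}$ is defined as follows:
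\begin{itemize}
\item[(0)] An object is a pair $(S,\varrho)$ of an object of $\Cob$ and a 2-vector bundle over
$\Bun(S)$.
\item[(1)] A 1-morphism $(S_0,\varrho_0)\to(S_1,\varrho_1)$ is a bordism $\Sigma:S_0\to S_1$ with
an intertwiner $A(Q):\varrho_0(Q|_{S_0})\to\varrho_1(Q|_{S_1})$ over $\Bun(\Sigma)$.
\item[(2)] Given $(\Sigma_a,A_a)$, $(\Sigma_b,A_b)$ and a bordism
$M:\Sigma_a\Rightarrow\Sigma_b$, let $H_M$ be the vector space of families
$\omega(R):A_a(R|_{\Sigma_a})\Rightarrow A_b(R|_{\Sigma_b})$ natural in $R\in\Bun(M)$. Here the
two ends of $S_i\times[0,1]\subset\partial M$ are compared by parallel transport. The space of
2-morphisms is $\colim_MH_M$, taken over the groupoid of bordisms $M$ and diffeomorphisms
relative to the boundary.
\end{itemize}
To compose or to tensor, one glues or unites the manifolds, restricts a given bundle to the
pieces, and composes or tensors in $\TwoVect$. The coherence cells are those of $\Cob$, decorated
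with those of $\TwoVect$ and with parallel transport along cylinders. The axioms hold bundle by
bundle.
\end{definition}

Trivial decorations define a symmetric monoidal functor $\iota:\Cob\to\cat{U}$. A representation
$V$ gives a vector bundle over $\Bun(D)$, namely the fiber of $Q\times_GV$ over the standard frame
at the center. This is an object $(D,V)$ of $\cat{L}_\iota$. With such labels, the value of a
tangle in $M$ is the manifold $M$, with its tubes filled in again, decorated by parallel transport
along their cores. The cores are viewed as paths in $\Fr M$.

The standard framing of $D$ provides isomorphisms $(D,V)\otimes(D,W)\cong(D,V\otimes W)$. Under
them the braiding is the flip, since its tubes follow the standard framing. The twist is $t_V$,
since its tube runs through $\tau$. Therefore $V\mapsto(D,V)$ is a Wilson structure on $\iota$.

\subsection{Extension of equivariant theories}
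Finite sets, spans and spans of spans have a symmetric monoidal linearization, a special case of
\cite{Mor}. A set $B$ is sent to $\Vect^B$, a span to the matrix of vector spaces spanned by its
fibers, and a span of spans to the matrices of cardinalities of its fibers. We apply this to sets
of bundle isomorphisms and define
\[
J:(G,t)\text{-}\Cob\longrightarrow\cat{U}
\]
as follows. The object $(S,P)$ is sent to $(S,\delta_P)$ with $\delta_P(P'):=\Vect^{\Iso(P,P')}$.
The 1-morphism $(\Sigma,Q)$ is sent to $\Sigma$, decorated at $Q'$ by the linearization of
\[
\Iso(P_0,Q'|_{S_0})\longleftarrow\Iso(Q,Q')\longrightarrow\Iso(P_1,Q'|_{S_1})\ .
\]
The 2-morphism $(M,R)$ is sent to $M$, decorated at $R'$ by the linearization of the span of
spans with apex $\Iso(R,R')$. The isomorphisms over a glued manifold form the fiber product of the
sets of isomorphisms over the pieces. Hence $J$ is a symmetric monoidal functor.

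\begin{lemma}\label{lemdense}
Let $\varrho$ be a 2-vector bundle over $\Bun(S)$. Then $\id_\varrho$ is a retract of a finite
direct sum of composites $\varrho\to\delta_P\to\varrho$, and also a retract of a composite
$\varrho\to1\to\varrho$.
\end{lemma}

\begin{proof}
Let $P$ run through representatives of the isomorphism classes, and choose $X_P\in\varrho(P)$
containing every simple object. Define $l_P:\delta_P\to\varrho$ by sending the simple object
$u\in\Iso(P,P')$ to $\varrho(u)X_P$. Define $l:1\to\varrho$ by the section
$P'\mapsto\bigoplus_{P,u}\varrho(u)X_P$. The fiberwise right adjoints $r_P$ and $r$ are
intertwiners, and the counits $\bigoplus_Pl_Pr_P\Rightarrow\id_\varrho$ and
$lr\Rightarrow\id_\varrho$ are fiberwise epimorphisms. They split in each fiber by
semisimplicity. Averaging over $\Aut(P)$ makes the splittings equivariant.
\end{proof}

\begin{proposition}\label{propJ}
After replacing the sets of 2-morphisms of $(G,t)\text{-}\Cob$ by their linear spans, $J$ is a
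Morita equivalence.
\end{proposition}

\begin{proof}
For (M1), fix 1-morphisms $(\Sigma_a,Q_a)$, $(\Sigma_b,Q_b)$ and a bordism $M$ between them. Let
$\Gamma_M$ be the groupoid of bundles $R$ on $M$ with an isomorphism
$u:Q_\partial\to R|_{\partial M}$. An element of $H_M$ assigns to each $R$ a family of matrices.
Their entries are indexed by pairs of isomorphisms $Q_a\to R|_{\Sigma_a}$, $Q_b\to R|_{\Sigma_b}$
which agree over $S_0$ and $S_1$, that is, by the isomorphisms $u$. Naturality in $R$ thus
identifies $H_M$ with the space of functions on $\pi_0\Gamma_M$. The function $J(M,R)$ is the
characteristic function of the class of $R$, multiplied by the order of its automorphism group in
$\Gamma_M$. So $J$ induces isomorphisms $\C[\pi_0\Gamma_M]\cong H_M$, and (M1) follows by taking
the colimit over $M$.

In the same way, an intertwiner from $\delta_{P_0}$ to $\delta_{P_1}$ over $\Bun(\Sigma)$ is a
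representation of the groupoid of bundles $Q$ on $\Sigma$ with identifications
$Q|_{S_i}\cong P_i$. The intertwiners $J(\Sigma,Q)$ are the regular representations of its
components. This gives (M2) by Maschke's Theorem. Condition (M3) is Lemma~\ref{lemdense}, applied
to decorated cylinders.
\end{proof}

\begin{definition}[Orbifold and pushforward]\label{deforb}
Let $\cat{S}$ be Cauchy complete and $Z\in\TFT_{G,t}(\cat{S})$. By Lemma~\ref{lemmorita} there is
an essentially unique linear symmetric monoidal functor $\overline Z:\cat{U}\to\cat{S}$ with
$\overline Z\circ J\simeq Z$. We set
\[
Z/G:=\overline Z\circ\iota\ ,\qquad F_Z(V):=\overline Z(D,V)\ .
\]
Let $\lambda:G\to G'$ be a group morphism with $\lambda(t)=t'$, and write $\cat{U}'$ and $J'$ for
the data attached to $(G',t')$. Pulling back decorations along the extension of structure groups
gives $\lambda^*:\cat{U}'\to\cat{U}$. The \emph{pushforward} of $Z$ is
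$\lambda_*Z:=\overline Z\circ\lambda^*\circ J'$.
\end{definition}

Since $\lambda^*$ preserves trivial decorations and sends $(D,V)$ to $(D,\lambda^*V)$, uniqueness
of extensions gives
\begin{equation}\label{eqpush}
(\lambda_*Z)/G'\simeq Z/G\ ,\qquad F_{\lambda_*Z}\cong F_Z\circ\lambda^*\ .
\end{equation}

\subsection{Comparison with the construction by parallel sections}

\begin{proposition}\label{propcompare}
For $t=1$ and $\cat{S}=\TwoVect$, the theory $Z/G$ is naturally equivalent to the orbifold theory
of \cite[Definition~3.2]{SW}.
\end{proposition}

\begin{proof}
The latter is $\Par\circ\widehat Z$. Here $\widehat Z$ is the symmetric monoidal functor which
sends a manifold $X$ to the groupoid $\Bun(X)$ with the family $Z(X,?)$ \cite[Theorem~3.1]{SW},
and $\Par$ is the parallel section functor of \cite{SWpar}. On objects, $\Par$ takes parallel
sections. On 1-morphisms it takes a limit over the homotopy fiber of the restriction to the
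outgoing boundary. On 2-morphisms it takes an integral over the corresponding homotopy fiber,
that is, a sum over isomorphism classes with weights $1/|\Aut|$. See
\cite[Proposition~3.3]{SW} and \cite[Section~2.1]{SWpar}.

Decorations compose bundle by bundle, so tensoring them with the families $Z(X,?)$ extends
$\widehat Z$ to decorated bordisms. The composite with $\Par$ is linear in $\omega\in H_M$. It
therefore defines a linear symmetric monoidal functor $T:\cat{U}\to\TwoVect$ with
$T\iota=\Par\circ\widehat Z$. It remains to show $TJ\simeq Z$.
\begin{itemize}
\item[(0)] The category $TJ(S,P)$ consists of parallel families $s(P',u)\in Z(S,P')$ indexed by
the isomorphisms $u:P\to P'$. These form a contractible groupoid, so evaluation at $(P,\id)$ is an
equivalence onto $Z(S,P)$.
\item[(1)] The value of $TJ(\Sigma,Q)s$ at $(P_1,\id)$ is the limit of the objects
$h.Z(\Sigma,Q')\,s(Q'|_{S_0},u|_{S_0})$ over all triples
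$(Q',\,h:Q'|_{S_1}\to P_1,\,u:Q\to Q')$ with $h\circ u|_{S_1}=\id$. This groupoid is contractible
as well. Evaluation at $(Q,\id,\id)$ identifies the limit with $Z(\Sigma,Q)s(P_0,\id)$.
\item[(2)] The component of $TJ(M,R)$ at $(Q_b,\id,\id)$ is an integral over pairs
$(R',\,h:R'|_{\Sigma_b}\to Q_b)$ of a sum over all $w:R\to R'$ with $h\circ w|_{\Sigma_b}=\id$.
By the orbit-stabilizer formula this is an integral over the contractible groupoid of triples
$(R',h,w)$. It equals the integrand at $(R,\id,\id)$, which is $Z(M,R)$.
\end{itemize}
Gluing and disjoint union preserve the base points at which we have evaluated. Hence these
evaluations form a symmetric monoidal equivalence $TJ\simeq Z$, natural in $Z$.
\end{proof}

Step (0) also shows that $(\lambda_*Z)(S,P)$ consists of the parallel sections of $Z(S,?)$ over the
homotopy fiber of the extension of structure groups over $P$, in agreement with
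\cite[Section~3.3]{SW}.

\section{Wilson networks and the inverse of the orbifold construction}\label{secnet}
Our aim is to show that $\cat{U}$ is, up to Morita equivalence, freely generated by $\Cob$ and a
Wilson structure.

\subsection{The universal Wilson structure}
A presentation by generating objects, 1-morphisms and 2-morphisms and by relations between
2-morphisms determines a symmetric monoidal bicategory. Symmetric monoidal functors out of it are
equivalent to assignments on the generators which satisfy the relations \cite[Theorem~2.78]{SP}.
We take the tautological presentation of $\Cob$ by all its cells and all relations between them,
and we adjoin
\begin{itemize}
\item a 1-morphism $[V]:\emptyset\to\sphere$ for each $V\in\Rep G$;
\item a 2-morphism $[f]:[V]\Rightarrow[W]$ for each $G$-map $f:V\to W$, and invertible
2-morphisms $[V]\otimes[W]\Rightarrow[V\otimes W]$ and $I\Rightarrow[\C]$;
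\item the relations saying that $[?]$ is a braided monoidal functor with $\theta_{[V]}=[t_V]$.
\end{itemize}
Then we pass to linear spans of 2-morphisms and impose that $f\mapsto[f]$ is linear. The result is
a linear symmetric monoidal bicategory $\cat{W}$. By construction, for every linear $\cat{S}$
there is an equivalence of 2-groupoids
\begin{equation}\label{equniv}
\{\text{linear symmetric monoidal functors }\cat{W}\to\cat{S}\}\ \simeq\ \Wil_{G,t}(\cat{S})\ .
\end{equation}
In particular, the Wilson structure on $\iota$ defines a functor
\[
\hol:\cat{W}\longrightarrow\cat{U}\ .
\]

We apply Section~\ref{seclines} to the theory $\Cob\to\cat{W}$. From now on a marking includes a
representation for each disk, and $\val\Sigma$ is the associated 1-morphism of $\cat{W}$. A
$G$-map $V_1\otimes\dots\otimes V_k\to W_1\otimes\dots\otimes W_l$ gives a 2-morphism which
replaces $k$ standard subdisks of a disk in $\Sigma$ by $l$ standard subdisks. We call it a
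\emph{coupon}.

\begin{lemma}\label{lemgen}
Every 1-morphism of $\cat{W}$ is isomorphic to some $\val\Sigma$. Every 2-morphism
$\val\Sigma\Rightarrow\val{\Sigma'}$ is a linear combination of vertical composites of tangles and
coupons.
\end{lemma}

\begin{proof}
A 1-morphism is a word in bordisms and generators $[V]$. The latter have source $\emptyset$, so
the interchangers and the naturality cells of the symmetric monoidal structure move them to the
beginning of the word. The rest of the word composes to a bordism $\Sigma^\circ$, where $\Sigma$
is obtained by substituting a marked disk for each $[V]$.

A 2-morphism is a linear combination of vertical composites of whiskered generators and coherence
cells. We conjugate each factor by the isomorphisms just described. A whiskered 2-morphism of
$\Cob$ becomes a tangle with straight tubes, a coherence cell becomes a tangle in a mapping
cylinder, and a whiskered new generator becomes a coupon.
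\end{proof}

\subsection{Networks and their moves}

\begin{definition}[Network]
Let $\Sigma$ and $\Sigma'$ be marked. A \emph{network} $N$ in a bordism
$M:\Sigma\Rightarrow\Sigma'$ consists of the following data:
\begin{enumerate}[label=(\arabic*)]
\item Finitely many disjoint balls in the interior of $M$, each declared a \emph{source} or a
\emph{sink}, and each with one marked disk labelled $\C$ on its boundary. Removing the open balls
gives a bordism $M^\bullet$ from $\Sigma$ and the source spheres to $\Sigma'$ and the sink
spheres. The marked disks on its incoming side are the \emph{initial vertices} $x$, and those on
its outgoing side are the \emph{final vertices} $y$. Their labels are written $V_x$ and $V_y$.
\item A finite set $E$ of \emph{edges} $e$, each with an initial vertex $e^-$, a final vertex
$e^+$ and a representation $U_e$. The edges at each vertex are linearly ordered, and they are
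realized by disjoint tubes in $M^\bullet$ between the corresponding standard subdisks.
\item $G$-maps $a_x:V_x\to\bigotimes_{e^-=x}U_e$ and $b_y:\bigotimes_{e^+=y}U_e\to V_y$.
\end{enumerate}
The \emph{value} $\val N:\val\Sigma\Rightarrow\val{\Sigma'}$ is the composite, in this order, of
the source balls seen as bordisms $\emptyset\Rightarrow\sphere^{n-1}$, the coupons $a_x$, the
tangle in $M^\bullet$, the coupons $b_y$, and the sink balls.
\end{definition}

The center of each vertex carries a frame. Let $\cat{P}$ be the set of homotopy classes of paths
in $\Fr M^\bullet$ from an initial to a final vertex. Each edge $e$ has a \emph{class}
$\gamma_e\in\cat{P}$, given by the framed core of its tube and the standard framing of the disks
at its ends. The class $\tau$ acts on $\cat{P}$, and giving a tube a full twist replaces
$\gamma_e$ by $\tau\gamma_e$.

\begin{lemma}\label{lemmoves}
The values of networks span all 2-morphisms $\val\Sigma\Rightarrow\val{\Sigma'}$. The value of a
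network is multilinear in the $a_x$ and $b_y$, and it is unchanged by the following moves:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item Applying a diffeomorphism relative to $\partial M$, for instance an ambient isotopy.
\item Sliding a $G$-map from one end of an edge to the other, fusing adjacent parallel edges into
one edge labelled by the tensor product, erasing an edge labelled $\C$, or erasing a ball which
has no edges and carries $\id_\C$.
\item Composing the tubes at a vertex with a braid while permuting the tensor factors at that
vertex accordingly, or giving the tube of $e$ a full twist while composing $a_{e^-}$ with
$t_{U_e}$.
\item Detaching: If $a_x=a'\otimes v$ with $v:\C\to\bigotimes_{e\in E'}U_e$, letting the edges in
$E'$ start instead at a new source near $x$ which carries $v$. Dually for final vertices.
\item Inserting a zigzag at any place of an edge $e$ labelled $U$. This replaces $e$ by an edge
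$e_1$ from $e^-$ to a new sink, an edge $e_2$ from a new source to that sink, and an edge $e_3$
from that source to $e^+$. The labels are $U,U^*,U$, the new balls carry the evaluation and the
coevaluation, and $\gamma_{e_3}\gamma_{e_2}^{-1}\gamma_{e_1}=\gamma_e$.
\item For $n=3$, changing a crossing between two tubes, or of a tube with itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Multilinearity and the moves (a), (b), (c) follow from (T1)--(T3) and the defining relations of
$\cat{W}$. For the other claims we make two observations.

First, consider a coupon $v:\C\to U_1\otimes\dots\otimes U_k$ which creates $k$ markings in
$\Sigma$. The identity of $\val\Sigma$ is the composite of a ball
$\emptyset\Rightarrow\sphere^{n-1}$ with the complement of that ball in $\Sigma\times[0,1]$. By
(T3) we may add a tube labelled $I$ from the sphere to the place of the coupon. We slide $v$ back
along this tube by (T2) and split the tube by (T3). Thus the coupon equals a source carrying $v$,
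joined to the new markings by parallel tubes. Dually, a coupon with target $\C$ equals a sink.

Second, a source with its coupon is a 2-morphism out of the empty manifold which enters by
disjoint union. By the interchange law it can be moved to the beginning of any vertical composite.
Likewise a sink can be moved to the end.

These observations give (d). They also give (e): We write the coupon $\id_U$ at the beginning of
$e$ as $(\operatorname{ev}\otimes\id)(\id\otimes\operatorname{coev})$, turn the two factors into a
source and a sink, and push both along the tube by an isotopy. The auxiliary tubes leading to the
two balls are traversed once in each direction by $\gamma_{e_3}\gamma_{e_2}^{-1}\gamma_{e_1}$, so
this product is $\gamma_e$.

Call a network \emph{reduced} if each vertex in $\Sigma$ and $\Sigma'$ has exactly one edge and
carries the identity. By the second observation, values of reduced networks are closed under
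vertical composition. They include all tangles. A coupon $V\to W$, with $V$ and $W$ tensor
products of labels, is the composite of a coupon $\C\to V^*\otimes W$ and the coupon
$V\otimes V^*\to\C$, up to tangles which rearrange subdisks. By the first observation it is the
value of a reduced network. The spanning statement now follows from Lemma~\ref{lemgen}.

For (f), enclose the crossing in a cylinder $C\cong D\times[0,1]$ in which both strands run
upwards and form an elementary braid or its inverse. Insert a zigzag in each strand just below
$C$. Let $B$ be the union of neighborhoods of the two new sources, of the two tubes leading from
them to $C$, and of a thin slab below $C$. This is a ball which contains no sink, and all four
tubes meeting $\partial B$ leave $B$. Its content is a 2-morphism
$\emptyset\Rightarrow\val{\partial B}$, which we move to the beginning of the composite. We may
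take the next factor to be an outer collar of $\partial B$ containing $C$. Its value is
$c_{[U],[U']}$ before the crossing change and $c_{[U'],[U]}^{-1}$ after it, or conversely, applied
in a disk of $\partial B$. These agree because $[?]$ is braided and $\Rep G$ is symmetric.
\end{proof}

\begin{lemma}\label{lemhomotopy}
The value of a network depends on its tubes only through the classes $\gamma_e$. Every finite
family in $\cat{P}$ is realized by disjoint tubes.
\end{lemma}

\begin{proof}
Take two systems of tubes with the same ends and the same classes, and choose homotopies between
their framed cores in $\Fr M^\bullet$. After a small perturbation, the underlying homotopy of the
cores in $M^\bullet$ is an isotopy, except for finitely many crossing changes if $n=3$. We carry
the first system along it, which does not change the value by (a) and (f).

Now both systems have the same cores. By uniqueness of tubular neighborhoods, corresponding tubes
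differ up to isotopy by a number $k_e$ of full twists, since a full twist generates
$\pi_1\operatorname{SO}(n-1)$. The chosen homotopy and the motion of the tubes are two lifts of
the same homotopy of cores, starting at the same path of frames. Hence their end points are
homotopic as lifts of the final core. This means $\tau^{k_e}=1$ in
$\pi_1\operatorname{GL}^+(n)$, so $k_e$ is even. The values agree by (c) and $t^2=1$.

For the last statement, choose disjoint cores by general position, thicken them, and add a full
twist where necessary.
\end{proof}

\subsection{The value of a network is determined by its holonomy}
The functor $\hol$ sends $\val N$ to $M$ decorated by the element $\hol_N\in H_M$ given by
\[
\hol_N(R)=\Big(\bigotimes_yb_y\Big)\circ
\Big(\bigotimes_e\text{parallel transport in $R\times_GU_e$ along $\gamma_e$}\Big)\circ
\Big(\bigotimes_xa_x\Big)\ .
\]

\begin{proposition}\label{propkey}
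For every bordism $M$ between marked bordisms, the elements $\hol_N$ span $H_M$. If networks
$N_1,\dots,N_r$ in $M$ satisfy $\sum_ic_i\hol_{N_i}=0$, then $\sum_ic_i\val{N_i}=0$ in $\cat{W}$.
\end{proposition}

\begin{proof}
By the moves (a) and (b) we may assume that all $N_i$ have the same balls, and that each component
of $M$ contains a source and a sink. We keep these balls fixed. Let $\cat{G}$ be the product of
one copy of $G$ for each vertex, and set $\cat{H}:=\Hom_\C(\bigotimes_xV_x,\bigotimes_yV_y)$.

\smallskip\noindent(i) \emph{Description of $H_M$.}
Since $n\ge3$, the inclusion $\Fr M^\bullet\subset\Fr M$ induces an equivalence of fundamental
groupoids. A bundle on $M$, trivialized at the vertices, is therefore the same as a function
$g:\cat{P}\to G$ which satisfies
\begin{equation}\label{eqflat}
g(\gamma_3\gamma_2^{-1}\gamma_1)=g(\gamma_3)g(\gamma_2)^{-1}g(\gamma_1)\ ,\qquad
g(\tau\gamma)=t\,g(\gamma)
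\end{equation}
whenever the left-hand sides are defined. Indeed, each path between two initial vertices has the
form $\gamma_2^{-1}\gamma_1$, and each path between two final vertices has the form
$\gamma_3\gamma_2^{-1}$. The first relation says exactly that the evident extension of $g$ to all
paths between vertices is well defined and multiplicative. Let $\Flat\subset G^\cat{P}$ be the set
of solutions of \eqref{eqflat}. It is finite, and $H_M$ is the space of $\cat{G}$-equivariant maps
$\Flat\to\cat{H}$.

\smallskip\noindent(ii) \emph{Networks with prescribed classes.}
For a finite family $(\gamma_e)_{e\in E}$ in $\cat{P}$, repetitions allowed, let $H_E$ be the
space of $\cat{G}$-equivariant maps $G^E\to\cat{H}$. A network $N$ with these classes defines
\[
f_N(g):=\Big(\bigotimes_yb_y\Big)\circ\Big(\bigotimes_e(g_e)_{U_e}\Big)\circ
\Big(\bigotimes_xa_x\Big)\ ,\qquad f_N\in H_E\ .
\]
By the Peter-Weyl Theorem this formula gives an isomorphism
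\[
\bigoplus_{(U_e)\ \text{irreducible}}\ \bigotimes_x\Hom_G\Big(V_x,\bigotimes_{e^-=x}U_e\Big)
\otimes\bigotimes_y\Hom_G\Big(\bigotimes_{e^+=y}U_e,V_y\Big)\ \cong\ H_E\ .
\]
By multilinearity, move (c) and Lemma~\ref{lemhomotopy}, there is a unique linear map $\Phi_E$ on
$H_E$ with $\Phi_E(f_N)=\val N$ for all networks with irreducible labels. The same equation holds
for arbitrary labels, as one sees by decomposing $\id_{U_e}$ and sliding the inclusions of the
summands along $e$.

\smallskip\noindent(iii) \emph{Elimination of an edge.}
Let $d$ be an additional edge and $f\in H_{E\sqcup d}$. We claim that
\begin{align}
\Phi_{E\sqcup d}(f)&=\Phi_E(f) &&\text{if $f$ does not depend on $g_d$,}\label{eqe1}\\
\Phi_{E\sqcup d}(f)&=\Phi_E\big(f|_{g_d=t^kg_e}\big)
&&\text{if $\gamma_d=\tau^k\gamma_e$ with $e\in E$,}\label{eqe2}\\
\Phi_{E\sqcup d}(f)&=\Phi_E\big(f|_{g_d=g_{e_3}g_{e_2}^{-1}g_{e_1}}\big)
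&&\text{if $\gamma_d=\gamma_{e_3}\gamma_{e_2}^{-1}\gamma_{e_1}$ with $e_i\in E$.}\label{eqe3}
\end{align}
It suffices to treat $f=f_N$. Equation \eqref{eqe1} expresses that an edge labelled $\C$ can be
erased. For \eqref{eqe2}, twist the tube of $d$ by $k$ turns, make it adjacent and parallel to $e$
by (c) and Lemma~\ref{lemhomotopy}, and fuse the two edges.

For \eqref{eqe3}, form a network $N'$ by replacing $d$ with three edges labelled
$U_d,U_d^*,U_d$ of classes $\gamma_{e_1},\gamma_{e_2},\gamma_{e_3}$. We tensor the map at the
vertex $e_1^+=e_2^+$ with the evaluation, and the map at $e_2^-=e_3^-$ with the coevaluation. By
\eqref{eqe2} with $k=0$, the right-hand side of \eqref{eqe3} is $\val{N'}$. Let $N''$ be obtained
from $N$ by inserting a zigzag in $d$, so that $\val{N''}=\val N$.

Now detach the evaluation and the coevaluation in $N'$ by move (d). By the Disk Theorem, an
ambient isotopy takes the two new balls, with their marked disks, to the two new balls of $N''$.
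The homotopy classes of the paths of frames along which they travel can be prescribed. We choose
them so that the first and the third edge acquire the same classes as in $N''$. In both networks
the alternating product of the three classes is $\gamma_d$, so the middle edges have the same
class too. Lemma~\ref{lemhomotopy} gives $\val{N'}=\val{N''}$, which proves \eqref{eqe3}.

\smallskip\noindent(iv) \emph{The flatness relations.}
Consider one relation $\rho$ from \eqref{eqflat}, all of whose paths occur in $E$. It has the form
$g_e=w(g)$. Its characteristic function $\chi_\rho$ on $G^E$ is $\cat{G}$-invariant. Given
$f\in H_E$, add an edge $d$ with $\gamma_d=\gamma_e$ and define $f'\in H_{E\sqcup d}$ by
$f'(g,g_d):=f(g)$ if $g_d=g_e$ and $f'(g,g_d):=0$ otherwise. By (iii) we may eliminate $d$ by
substituting either $g_d=g_e$ or $g_d=w(g)$. This gives
\begin{equation}\label{eqchi}
\Phi_E(f)=\Phi_{E\sqcup d}(f')=\Phi_E(\chi_\rho f)\ .
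\end{equation}

\smallskip\noindent(v) \emph{Conclusion.}
Let $E$ be the disjoint union of the edge sets of the $N_i$, and set $f:=\sum_ic_if_{N_i}\in H_E$.
Then $\sum_ic_i\val{N_i}=\Phi_E(f)$ by \eqref{eqe1}. By assumption, the pullback of $f$ to the
compact space $G^\cat{P}$ vanishes on $\Flat$. The set where it does not vanish is closed, and it
is covered by the open sets where some relation fails. So finitely many relations
$\rho_1,\dots,\rho_m$ suffice to cover it.

Using \eqref{eqe1} we enlarge $E$ so that it contains the paths occurring in these relations.
Using \eqref{eqe2} we remove repetitions, so that $E\subset\cat{P}$. Then
$\chi_{\rho_1}\cdots\chi_{\rho_m}f=0$ in $H_E$, and \eqref{eqchi} gives $\Phi_E(f)=0$.

Finally, the finite set $\Flat$ injects into $G^E$ for a large finite subset $E\subset\cat{P}$.
Extension by zero shows that $H_E\to H_M$ is surjective. Hence the $\hol_N$ span $H_M$.
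\end{proof}

\subsection{The inversion theorem}

\begin{theorem}\label{thmmain}
Let $n\ge3$, let $G$ be a finite group with a central element $t$ such that $t^2=1$, and let
$\cat{S}$ be a Cauchy complete linear symmetric monoidal bicategory. Then
\[
\TFT_{G,t}(\cat{S})\longrightarrow\Wil_{G,t}(\cat{S})\ ,\qquad Z\longmapsto(Z/G,F_Z)
\]
is an equivalence of 2-groupoids. It takes the pushforward along $\lambda$ to precomposition with
$\lambda^*$.
\end{theorem}

\begin{proof}
We show that $\hol:\cat{W}\to\cat{U}$ is a Morita equivalence. By Lemma~\ref{lemgen} it suffices to
check (M1) between 1-morphisms $\val\Sigma$. By Proposition~\ref{propkey},
$\hol_N\mapsto\val N$ is a well-defined linear map on each $H_M$. By move (a) these maps descend to
$\colim_MH_M$. The resulting map is a right inverse of $\hol$, and it is surjective by
Lemma~\ref{lemmoves}. This proves (M1).

A 1-morphism between trivially decorated objects of $\cat{U}$ is a bordism $\Sigma$ with a vector
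bundle over $\Bun(\Sigma)$. Mark one disk in each component of $\Sigma$ and label it by $\C[G]$.
For each bundle $Q$, the group $\Aut(Q)$ acts freely on the product of the fibers of $Q$ at these
disks. So the fiber of $\hol\val\Sigma$ at $Q$ contains the regular representation of $\Aut(Q)$,
and every vector bundle over $\Bun(\Sigma)$ is a retract of a multiple of $\hol\val\Sigma$. This is
(M2). Condition (M3) is Lemma~\ref{lemdense}.

By Lemma~\ref{lemmorita} and Proposition~\ref{propJ}, the restrictions along $J$ and along $\hol$
are both equivalences on linear symmetric monoidal functors to $\cat{S}$. Together with
\eqref{equniv} they give an equivalence $\TFT_{G,t}(\cat{S})\simeq\Wil_{G,t}(\cat{S})$. It sends
$Z$ to $(Z/G,F_Z)$ by Definition~\ref{deforb}. The last statement is \eqref{eqpush}.
\end{proof}

\begin{corollary}\label{corfiber}
The homotopy fiber of the orbifold functor $\TFT_{G,t}(\cat{S})\to\TFT(\cat{S})$ over $Y$ is the
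groupoid of Wilson structures of type $(G,t)$ on $Y$. In particular, it depends only on
$\cat{L}_Y$ with its braiding and twist.
\end{corollary}

\begin{remark}
The inverse is explicit on a closed $n$-manifold $M$ with a bundle $R$. Choose a linear
combination $N_R$ of networks whose holonomy is the characteristic function of the isomorphism
class of $R$. By the proof of Proposition~\ref{propJ}, $Z(M,R)$ is $|\Aut(R)|$ times the value of
$N_R$ in the theory $(Y,F)$.
\end{remark}

\section{The fibers of the orbifold functor}
We now specialize the coefficients. The category of lines is braided for $n=3$ and symmetric for
$n\ge4$, and the consequences differ accordingly.

\subsection{The 3-2-1-dimensional case}
Let $n=3$, $t=1$ and $\cat{S}=\TwoVect$. We write $\Rib$ and $G\text{-}\Rib$ for the 2-groupoids
of finitely semisimple ribbon and $G$-ribbon categories, whose units need not be simple. By
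\cite[Theorems~4.1 and~4.17]{SW}, evaluation on the circle takes values in them, and there is a
natural ribbon equivalence $(Z/G)(\sphere^1)\simeq\cat{C}^Z/G$. This defines the square
\eqref{eqsquare}.

\begin{theorem}\label{thmsquare}
The square \eqref{eqsquare} is a homotopy pullback. In other words, a 3-2-1-dimensional
$G$-equivariant theory is the same as a triple consisting of a theory $Y$, a $G$-ribbon category
$\cat{C}$ and a ribbon equivalence $Y(\sphere^1)\simeq\cat{C}/G$.
\end{theorem}

\begin{proof}
Let $\Rib_G$ be the 2-groupoid of pairs $(\cat{D},F)$, where $\cat{D}\in\Rib$ and
$F:\Rep G\to\cat{D}$ is a linear braided functor with $\theta_{F(V)}=\id$. We first recall why
\begin{equation}\label{eqalg}
G\text{-}\Rib\longrightarrow\Rib_G\ ,\qquad\cat{C}\longmapsto(\cat{C}/G,\ V\mapsto V\otimes I)
\end{equation}
is an equivalence, compare \cite{Kir,Mue}. Taking homotopy fixed points is an equivalence from
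linear idempotent complete categories with $G$-action to $\Rep G$-module categories. It lifts to
an equivalence from braided $G$-crossed categories to braided categories with a braided functor
from $\Rep G$ \cite[Sections~4.1 and~4.4]{DGNO}. The inverse takes modules over the separable
algebra of functions on $G$, so finite semisimplicity is preserved in both directions. Every object
of $\cat{C}$ is a retract of an object underlying a fixed point, so $\cat{C}$ has duals if and
only if $\cat{C}/G$ does.

As for twists, let $T$ be the equivariant endofunctor of $\cat{C}$ which acts by $g$ on
$\cat{C}_g$. It corresponds to the identity of $\cat{C}/G$, with the module structure given by
the double braiding $c^2$ with $F(V)$. Hence equivariant isomorphisms $\id\Rightarrow T$
correspond to automorphisms $\theta$ of the identity of $\cat{C}/G$ such that
$\theta_{F(V)\otimes X}=c^2\circ(\id\otimes\theta_X)$. A twist satisfies this equation exactly
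when $\theta_{F(V)}=\id$. The remaining axioms of a $G$-twist are equations between natural
transformations. They can be tested on objects underlying fixed points, where they become the
axioms of a twist on $\cat{C}/G$. So \eqref{eqalg} is an equivalence.

The functor $\Bun(D)\to\Bun(\sphere^1)$ is the inclusion of the component of the trivial bundle.
By the description of $\overline Z$ in the proof of Proposition~\ref{propcompare}, $F_Z(V)$ is
therefore the parallel section supported on that component with value $V\otimes I$. The monoidal
structure of $F_Z$ comes from the mapping cylinder which defines $I\otimes I\cong I$. Thus the
equivalence $(Z/G)(\sphere^1)\simeq\cat{C}^Z/G$ identifies $F_Z$ with the functor in
\eqref{eqalg}, and \eqref{eqsquare} factors as
\[
\begin{tikzcd}
\TFT_{G,1}(\TwoVect)\arrow[r]\arrow[d,"\simeq"'] & G\text{-}\Rib\arrow[d,"\simeq"]\\
\Wil_{G,1}(\TwoVect)\arrow[r]\arrow[d] & \Rib_G\arrow[d]\\
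\TFT(\TwoVect)\arrow[r] & \Rib\ .
\end{tikzcd}
\]
The upper left arrow is an equivalence by Theorem~\ref{thmmain}. The lower square is a homotopy
pullback by the definition of a Wilson structure.
\end{proof}

\subsection{Dimension at least four: The universal equivariant theory}
Let $n\ge4$, and let $\cat{S}$ be $\TwoVect$ or $\TwoSVect$. Its unit $\one$ is $\Vect$ or
$\SVect$, and $\cat{L}_Y$ is the category underlying $Y(\sphere)$. We say that $Y$ \emph{has a
simple unit} if $I\in\cat{L}_Y$ is simple.

\begin{lemma}\label{lemsym}
If $Y$ has a simple unit, then $\cat{L}_Y$ is a symmetric fusion category, and $\theta$ is a
monoidal automorphism of its identity functor with $\theta^2=\id$.
\end{lemma}

\begin{proof}
The space of ordered pairs of distinct points in $\mathbb{R}^{n-1}$ is simply connected, and
$\pi_1\operatorname{SO}(n-1)=\mathbb{Z}_2$. So $c^2=\id$ and $\theta^2=\id$, and the balancing
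equation says that $\theta$ is monoidal.

It remains to prove rigidity. The disk $D':\sphere\to\emptyset$ is right adjoint to $D$ in $\Cob$.
The unit is a 0-handle, the counit is a 1-handle, and the triangle identities are handle
cancellations. Hence $Y(D')$, or its even part in the super case, is $\Hom(I,?)$. Composing $D'$
with the bordism which defines $\otimes$ gives a cylinder with two incoming ends, and this exhibits
$\sphere$ as its own dual. Since taking even parts identifies
$\Hom_{\TwoSVect}(\cat{L}_Y,\SVect)$ with the linear functors $\cat{L}_Y\to\Vect$, in both cases
$X\mapsto\Hom(I,X\otimes\,?)$ is an equivalence from $\cat{L}_Y$ to the category of these
functors.

In particular, for each simple $X$ there is an $X'$ such that $I$ is a summand of $X\otimes X'$.
Moreover, $\dim\operatorname{End}(X^{\otimes k})$ grows at most exponentially, since there are
finitely many simple objects. In a semisimple braided category with simple unit, these two
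properties imply that $X$ has a dual \cite[Theorem~1.1]{EP}.
\end{proof}

By Deligne's Theorem \cite{Del}, $\cat{L}_Y\simeq\Rep(\widehat K,z)$ for a finite group
$\widehat K$ and a central element $z$ with $z^2=1$ which determines the parity. Set
$K:=\widehat K/\langle z\rangle$. The full subcategory $\Rep K\subset\cat{L}_Y$ consists of the
objects with a vanishing exterior power. On it, $\theta$ is the action of a central element
$t_Y\in K$ with $t_Y^2=1$. The inclusion of $\Rep K$ is thus a Wilson structure of type $(K,t_Y)$.
Theorem~\ref{thmmain} provides a $(K,t_Y)$-equivariant theory $\widetilde Y$ with
$\widetilde Y/K\simeq Y$.

Since $\sphere$ is simply connected, the restriction $\Bun(D)\to\Bun(\sphere)$ is an equivalence
of connected groupoids with automorphism group $G$. Fix a bundle $Q_0$ on $D$ with restriction
$P_0$. We call a $(G,t)$-equivariant theory $Z$ \emph{line-free} if
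$Z(D,Q_0):\one\to Z(\sphere,P_0)$ is an equivalence.

\begin{lemma}\label{lemlinefree}
A theory $Z$ is line-free if and only if the 1-morphism $\bigoplus_V\one\to(Z/G)(\sphere)$ with
components $F_Z(V)$, where $V$ runs through the irreducible representations, is an equivalence.
\end{lemma}

\begin{proof}
For a 2-vector bundle $\varrho$ over $\Bun(\sphere)$, decorate $D$ by the evaluation of parallel
sections. This gives a 1-morphism $\varepsilon_\varrho:(\emptyset,\Par\varrho)\to(\sphere,\varrho)$
in $\cat{U}$, pseudonatural in $\varrho$. As $\Bun(\sphere)$ is connected, Lemma~\ref{lemdense}
shows that the full subbicategory on the single object $1$, and likewise the one on
$\delta_{P_0}$, is Morita equivalent to the bicategory of all 2-vector bundles over
$\Bun(\sphere)$. By Lemma~\ref{lemmorita}, if $\overline Z(\varepsilon_\varrho)$ is an equivalence
for one of these two objects, then it is an equivalence for all $\varrho$.

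For $\varrho=\delta_{P_0}$ we have $\Par\varrho\simeq\Vect$ and
$\varepsilon_\varrho\cong J(D,Q_0)$. For $\varrho=1$ we have
$\Par\varrho\simeq\Rep G\simeq\bigoplus_V\Vect$, and the components of $\varepsilon_\varrho$ are
the $(D,V)$.
\end{proof}

\begin{theorem}\label{thmgalois}
Let $n\ge4$, and let $Y$ be a theory with values in $\TwoVect$ or $\TwoSVect$ which has a simple
unit.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item For every $(G,t)$, the assignment $\lambda\mapsto\lambda_*\widetilde Y$ is an equivalence
from the action groupoid
\[
\{\lambda\in\Hom(K,G)\mid\lambda(t_Y)=t\}/\!/G
\]
of conjugation to the homotopy fiber of the orbifold functor over $Y$.
\item In the super case, $\widetilde Y$ is line-free. For $\TwoVect$, it is line-free if and only
if $z=1$. In both cases $\lambda_*\widetilde Y$ can be line-free only if $\lambda$ is an
isomorphism.
\end{enumerate}
Consequently, for $\TwoSVect$, orbifoldization is a bijection from the triples $(G,t,Z)$ with $Z$
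line-free, up to isomorphism of $(G,t)$ and equivalence of $Z$, to the equivalence classes of
theories with a simple unit.
\end{theorem}

\begin{proof}
(a) A symmetric functor $F:\Rep G\to\cat{L}_Y$ preserves exterior powers, so it takes values in
$\Rep K$. By Tannaka duality, $\lambda\mapsto\lambda^*$ is an equivalence from $\Hom(K,G)/\!/G$ to
the groupoid of linear symmetric monoidal functors $\Rep G\to\Rep K$. The twist of $\lambda^*V$
is the action of $\lambda(t_Y)$. Hence $\lambda^*$ is a Wilson structure if and only if
$\lambda(t_Y)=t$. The claim follows from Corollary~\ref{corfiber} and \eqref{eqpush}.

(b) For $\TwoVect$, Lemma~\ref{lemlinefree} says that $\lambda_*\widetilde Y$ is line-free if and
only if $\Rep G\to\Rep K\subset\cat{L}_Y$ is an equivalence. This holds exactly when $\lambda$ is
an isomorphism and $z=1$.

In the super case, the symmetric functor $Y(D):\SVect\to\cat{L}_Y$ sends the odd line to an
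invertible object with self-braiding $-1$, that is, to a character of $\widehat K$ with value $-1$
on $z$. Tensoring with it exchanges even and odd objects. So $\Rep K\boxtimes\SVect\to\cat{L}_Y$ is
an equivalence. By Lemma~\ref{lemlinefree}, $\lambda_*\widetilde Y$ is line-free if and only if
$\lambda^*\boxtimes\id$ is an equivalence, which holds exactly when $\lambda$ is an isomorphism.

Finally, the orbifold of a line-free theory has a simple unit by Lemma~\ref{lemlinefree}. The
asserted map is surjective by (b), and injective by (a) and (b).
\end{proof}

In particular, in the setting of \cite{SW} and for $n\ge4$, the $G$-equivariant theories $Z$
together with an equivalence $Z/G\simeq Y$ are classified by the conjugacy classes of morphisms
$K/\langle t_Y\rangle\to G$.

\end{document}
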